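\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\begin{document}
\title[Critical metrics by conformal gluing]{Critical metrics on connected
sums\\ by conformal gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
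\begin{abstract}
We give a short proof of the theorem of Gursky and Viaclovsky that certain
connected sums of Einstein four-manifolds carry critical metrics for
$\int|W|^2+t\int R^2$. The equation is rewritten as a conformally invariant
system for a metric and a function, of which both summands are smooth compact
solutions. The proof uses neither weighted spaces nor Fredholm theory on
non-compact manifolds. It covers all of the original examples, with the same
values of the parameter and the same error estimate.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a closed four-manifold, an Einstein metric is a critical point of each of
the functionals
\begin{align}
\mathcal{B}_t[g]=\int|W|^2\,dV+t\int R^2\,dV,\qquad t\in\RR.
\end{align}
Here $W$ is the Weyl tensor, $R$ is the scalar curvature, and the norm comes
from the inner product $\langle W,W'\rangle=\sum W_{ijkl}W'_{ijkl}$. Critical
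points of $\mathcal{B}_t$ are called {\em $B^t$-flat}. Gursky and Viaclovsky
\cite{GV16} discovered that Einstein manifolds with enough symmetry can be
glued to give $B^t$-flat metrics on their connected sum, with $t$ close to a
number determined by the summands. The purpose of this article is to give a
simpler proof of their theorem.

\subsection{Green's function metric}
Let $(Z,g_Z)$ and $(Y,g_Y)$ be closed connected Einstein four-manifolds of
positive scalar curvature, scaled so that $R=12$, with base points $z_0$ and
$y_0$. Write $\Box=-6\Delta+R$ for the conformal Laplacian. Let $G>0$ be its
Green's function on $Y$, normalized by $G\sim\mathrm{dist}(y_0,\cdot)^{-2}$.
Then $g_N=G^2g_Y$ is an asymptotically flat metric on $N=Y\setminus\{y_0\}$.
In asymptotic coordinates $y$, its mass is
\begin{align}\label{mass}
m=\lim_{\varrho\to\infty}\frac{1}{\omega_3}\int_{|y|=\varrho}
\big(\partial_i(g_N)_{ij}-\partial_j(g_N)_{ii}\big)\frac{y^j}{|y|}\,dA,
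\qquad \omega_3=\mathrm{Vol}(S^3).
\end{align}
The positive mass theorem says that $m>0$ unless $Y$ is the round sphere
\cite{SY79,LP87}.

\subsection{The gluing theorem}
Identify $T_{z_0}Z$ and $T_{y_0}Y$ isometrically with $\RR^4$, and let $W_Z$,
$W_Y$ be the Weyl tensors at the base points. We make three assumptions.

\smallskip
\noindent{\bf (H1)} A compact group $\Gamma$ acts isometrically on $Z$, and the
orbit of $z_0$ consists of $n<\infty$ points. The stabilizer
$\Gamma_0\subset O(4)$ of $z_0$ also acts isometrically on $Y$, fixing $y_0$,
with the same representation on $\RR^4$. It contains $-I$, and only scalar
matrices commute with it.

\smallskip
\noindent{\bf (H2)} $\langle W_Z,W_Y\rangle\neq0$.

\smallskip
\noindent In particular $m>0$, and we can define
\begin{align}\label{t0}
t_0=-\frac{\langle W_Z,W_Y\rangle}{6R(z_0)\,m}\neq0.
\end{align}
This expression is unchanged if either metric is rescaled. Let
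$J=\nabla^*\nabla-2\mathring{R}$ be the Einstein operator on
transverse-traceless (TT) tensors, where $(\mathring{R}h)_{ij}=R_{ikjl}h^{kl}$.
The word {\em invariant} will refer to $\Gamma_0$ on $Y$ and to $\Gamma$
elsewhere.

\smallskip
\noindent{\bf (H3)} On invariant TT tensors, $J(J+2-12t_0)$ is injective on
$Z$, and $J(J+2)$ is injective on $Y$.

\smallskip
Attach $Y$ to $Z$ at $z_0$ by an inversion of $\RR^4$, and use $\Gamma$ to
attach a copy at every other point of the orbit. This gives a $\Gamma$-manifold
$X$. If $Z$ and $Y$ are oriented by $\RR^4$ and $\Gamma$ preserves orientation,
then $X=Z\#n\overline{Y}$.

\begin{theorem}\label{main}
Assume {\em (H1)--(H3)}, and fix $\sigma\in(0,1)$ and an integer $j\geq3$. For
every sufficiently small $\eps>0$ there are a number
\begin{align}
t(\eps)=t_0+O(\eps^{1-\sigma})
\end{align}
and a smooth invariant $B^{t(\eps)}$-flat metric $g_\eps$ on $X$. It has scalar
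curvature $12$ and is not Einstein. As $\eps\to0$, we have $g_\eps\to g_Z$ in
$C^j_{loc}(Z\setminus\Gamma z_0)$, and $\eps^{-2}g_\eps\to g_N$ in $C^j_{loc}$
on each copy of $N$.
\end{theorem}

\subsection{Examples}
Let $Y_1=S^2\times S^2$, let $Y_2=(S^2\times S^2)/\ZZ_2$ be the quotient by the
product of the antipodal maps, and let $Y_3=\RP^2\times\RP^2$. Denote by $m_i$
the mass \eqref{mass} for $Y_i$ when the factors have Gauss curvature one.
Theorem~\ref{main} implies the existence theorem of \cite{GV16}, namely
Theorem~1.2 there together with its extensions to several bubbles and to
non-simply-connected summands.

\begin{theorem}[Gursky--Viaclovsky]\label{examples}
For each choice of $Z$, $n$ and $Y$ in Table~\ref{tab}, the conclusion of
Theorem~\ref{main} holds on $Z\#n\overline{Y}$ with the listed value of $t_0$.
The metrics are invariant under a $2$-torus, the diagonal symmetry, and the
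listed symmetry permuting the bubbles. On $\CP^2\#\overline{\CP}^2$ they can be
taken $U(2)$-invariant.
\end{theorem}

\begin{table}[ht]
\caption{The examples and their values of $t_0$}\label{tab}
\centering
\begin{tabular}{llcc}
\hline\hline
$Z$ & $n$ & $Y=\CP^2$ & $Y=Y_i$\\
\hline
$\CP^2$ & $1$, $3$ (trilateral) & $-1/3$ & $-(9m_i)^{-1}$\\
$Y_1$ & $1$, $2$ (bilateral), $4$ (quadrilateral) & $-1/3$ & $-2(9m_i)^{-1}$\\
$Y_2$ & $1$, $2$ (bilateral) & $-1/3$ & $-2(9m_i)^{-1}$\\
$Y_3$ & $1$ & $-1/3$ & $-2(9m_i)^{-1}$\\
\hline
\end{tabular}
\end{table}

The symmetries are described in Section~\ref{completion}.

\subsection{The method}
The proof in \cite{GV16} glues $(N,g_N)$ to $Z$ in weighted H\"older spaces. It
determines the indicial roots of the linearized operator, its cokernel on $N$,
and the asymptotics of that cokernel. Following Biquard \cite{Biq13}, it then
improves the approximate metric by solving a linear equation on each summand.

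None of these steps is needed here. We write the unknown metric as $u^2g$ and
use a conformally invariant functional of the pair $(g,u)$. This functional
makes sense for $u=0$, and both $(g_Z,1)$ and $(g_Y,0)$ are smooth critical
points on {\em closed} manifolds. We join them by a long cylinder. The symmetry
gives a Rellich inequality, false in general in dimension four, which turns the
usual elliptic estimates on $Z$ and $Y$ into unweighted estimates on the
cylinder. One equation is left over, corresponding to the length of the neck.
Its leading term is found by varying a Lagrangian in one variable.

\subsection{Remarks on earlier work}
From \cite{GV16} we keep the torus and diagonal symmetries, the form of the
gauge term, and the idea of solving the last equation by moving $t$. Replacing
$R^2$ by an auxiliary field, and gaining conformal invariance through a scalar
field, are standard devices in physics \cite{Whi84,Des70}. For $u=1$ our
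functional is the Einstein--Weyl action considered in \cite{LP11}. Cylindrical
necks were used for self-dual metrics by Floer \cite{Flo91} and Kovalev--Singer
\cite{KS01}, and slowly varying cutoffs are familiar from gauge theory
\cite{DK90}. The use of $G$ in the conformal factor is as in Joyce's
construction of constant scalar curvature metrics \cite{Joy03}. Reading an
obstruction from a conservation law on the neck follows Schoen \cite{Sch88}
and, for Einstein metrics, Ozuch \cite{Ozu24}. Malchiodi and Malizia
\cite{MM25} obtained the term $\langle W_Z,W_Y\rangle$ by expanding the Weyl
energy of a connected sum.

Proposition~\ref{leading} is the counterpart of the expansion of the Kuranishi
map in \cite[Theorem~1.1]{GV16}, whose parameter is $a=\eps^{1/2}$. To compare
constants, note that the product $W_Z\circledast W_Y$ defined in the
introduction of the arXiv version equals $\frac32\langle W_Z,W_Y\rangle$.
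Formula \eqref{t0} agrees with Proposition~8.1 and the tables of that paper.
We do not treat its separate non-existence result for Bach-flat metrics.

Positive Einstein metrics have recently been constructed on all connected sums
of copies of $S^2\times S^2$; see \cite{CS26} and the references there. These
are $B^t$-flat for every $t$, but they are different from the non-Einstein
families considered here.

\section{A conformally invariant functional}

For a metric $g$, a function $u$ and $t\neq0$, set
\begin{align}
\cA_t(g,u)=\int|W|^2\,dV+24t\int\big(6|du|^2+Ru^2-6u^4\big)\,dV.
\end{align}
This is invariant under diffeomorphisms and under
$(g,u)\mapsto(e^{2f}g,e^{-f}u)$.

\begin{lemma}\label{equiv}
If $(g,u)$ is a critical point of $\cA_t$ and $u>0$, then $u^2g$ is $B^t$-flat
and has scalar curvature $12$.
\end{lemma}
\begin{proof}
We may assume $u=1$. Varying $u$ gives $R=12$. Now
$\mathcal{B}_t[g]-\cA_t(g,1)=t\int(R-12)^2\,dV$, and the first variation of the
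right side vanishes when $R=12$.
\end{proof}

Fix a background pair $(g_0,u_0)$. A {\em variation} is a pair $\psi=(h,v)$,
where $h$ is a $g_0$-trace-free symmetric tensor and $v$ is a function. Put
$(g,u)=(g_0+h,u_0+v)$, and let $\cE(\psi)=(\cE_1(\psi),\cE_2(\psi))$ be the
$L^2(g_0)$-gradient of $\psi\mapsto\cA_t(g,u)$. By conformal invariance, $(g,u)$
is a critical point of $\cA_t$ if and only if $\cE(\psi)=0$. We have
\begin{align}\label{EL}
\cE(0)=\Big(B(g_0)+24t\,\Theta(g_0,u_0),\ 48t\,(\Box u_0-12u_0^3)\Big).
\end{align}
Here the Bach tensor $B$ is the gradient of $\int|W|^2$, and $\Theta(g,u)$ is
the trace-free part of $2u\nabla^2u-4\,du\otimes du-u^2Ric$. Einstein metrics
have $B=0$, so $(g_Z,1)$ and $(g_Y,0)$ are critical points for all $t$.

Let $L$ be the linearization of $\cE$ at $0$. It is a Hessian, hence formally
self-adjoint. A vector field $\xi$ generates the variation
\begin{align}
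D_\psi\xi=\big(\cL_\xi g-2fg,\ \xi u+fu\big),\qquad
f=\tfrac18\tr_{g_0}\cL_\xi g.
\end{align}
We call its first component $\cK_\psi\xi$, and we drop the subscript when
$\psi=0$. Thus $\cK$ is the conformal Killing operator, and $\cK^*=-2\dv$. The
two invariances of $\cA_t$ give the identity
\begin{align}\label{noether}
\langle\cE(\psi),D_\psi\xi\rangle_{L^2}=0.
\end{align}
Differentiating at $0$ gives
$\langle L\psi,D\xi\rangle=
-\langle\cE(0),\partial_\tau D_{\tau\psi}\xi|_{\tau=0}\rangle$.
Each term on the right contains just one derivative of $\psi$ or $\xi$, so an
integration by parts yields the pointwise bound
\begin{align}\label{LD}
|LD\xi|\leq C\big(|\cE(0)|+|\nabla\cE(0)|\big)\big(|\xi|+|\nabla\xi|\big).
\end{align}
The constant depends only on a bound for $|u_0|+|du_0|$.

\section{The building blocks}

Let $M$ be $Z$ or $Y$, and put $u_Z=1$, $u_Y=0$. Let $M^*$ be the complement of
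the marked points, which are $\Gamma z_0$ and $y_0$ respectively. Near a marked
point let $\ell$ be the distance to it and $\theta\in S^3$ the direction. Put
\begin{align*}
r=2\tan(\ell/2),\qquad x=r\theta,\qquad g_c=(d\log r)^2+\gamma,
\end{align*}
where $\gamma$ is the round metric on $S^3$. The stabilizer acts linearly in
the smooth coordinates $x$. Fix a small $r_0>0$ and a smooth positive invariant
function $w$ on $M^*$ which equals $\sin\ell=r/(1+r^2/4)$ for $r\leq r_0$. Then
\begin{align*}
(\hat g_M,\hat u_M)=(w^{-2}g_M,\ wu_M)
\end{align*}
is a critical pair with cylindrical ends. On a cylinder, a bound $O(\cdot)$ is
understood to hold in the metric $g_c$ and for all derivatives.

\begin{lemma}\label{blocks}
Let $a_M=-\frac13W_M(\theta,\cdot,\theta,\cdot)$, a trace-free symmetric tensor
on $S^3$. For $r\leq r_0$ we have $\hat g_M=g_c+b_M$, where $b_M$ has no radial
components and
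\begin{align}\label{bexp}
b_M=r^2a_M+O(r^4).
\end{align}
On $Y$ we have
\begin{align}\label{Gexp}
wG=r^{-1}\Big(1+\frac{m}{12}r^2+O(r^{4-\sigma})\Big).
\end{align}
\end{lemma}
\begin{proof}
In geodesic polar coordinates,
\begin{align*}
g_M=d\ell^2+\ell^2\Big(\gamma-\tfrac13\ell^2Rm(\theta,\cdot,\theta,\cdot)
+O(\ell^4)\Big),
\end{align*}
the odd terms vanishing because $-I\in\Gamma_0$. The Einstein condition gives
$Rm(\theta,\cdot,\theta,\cdot)=\gamma-3a_M$. Since $d\ell/\sin\ell=d\log r$,
division by $\sin^2\ell$ proves \eqref{bexp}.

For \eqref{Gexp} we argue as in \cite[Section~2]{Via13}. The function
$G_0=(wr)^{-1}=(4\sin^2(\ell/2))^{-1}$ is the Green's function of the unit
$4$-sphere. The polar volume density of $g_Y$ is $(1+O(r^4))\sin^3\ell$, since
$a_Y$ is trace-free, and therefore $\Box G_0=O(1)$. As $G-G_0=o(r^{-2})$, it
extends across $y_0$ in $W^{2,p}$ for all $p<\infty$, hence in
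$C^{1,1-\sigma}$. It is even, so $G-G_0=A+O(r^{2-\sigma})$ for a constant $A$.
Interior estimates on annuli give the bounds on derivatives. In the coordinates
$y=\theta/r$ we obtain
\begin{align*}
(g_N)_{ij}=\Big(1+\frac{2A}{|y|^2}\Big)\delta_{ij}
-\frac13(W_Y)_{ikjl}\frac{y^ky^l}{|y|^4}+O(|y|^{-4+\sigma}).
\end{align*}
The Weyl term is trace-free and divergence-free, so \eqref{mass} gives $m=12A$.
\end{proof}

\section{The linearized operator on a compact manifold}

The following inequality is the main use of the symmetry.

\begin{lemma}\label{hardy}
Let $F$ be a smooth function from $\{|x|\leq r_0\}\subset\RR^4$ to $4\times4$
matrices, with $F(Ux)=UF(x)U^{-1}$ for all $U\in\Gamma_0$. Then the mean of $F$
over $\{|x|=r\}$ is a scalar matrix $c(r)I$, and
\begin{align*}
\int\frac{|F-cI|^2}{|x|^4}\,dx\leq C\|F\|_{H^2}^2,\qquad
|c(r)|\leq C|\log r|\,\|F\|_{H^2}.
\end{align*}
\end{lemma}
\begin{proof}
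The mean commutes with $\Gamma_0$, so it is scalar by (H1). Hardy's inequality
gives $\int|x|^{-2}|\partial F|^2dx\leq C\|F\|^2_{H^2}$. The first bound
follows from this and the Poincar\'e inequality on each sphere. The same
integral controls $\int r\,c'(r)^2\,dr$, and the second bound follows by
Cauchy--Schwarz.
\end{proof}

Let $L_M$ and $D_M$ be the operators $L$ and $D$ of the pair
$(\hat g_M,\hat u_M)$. In this section $\|\cdot\|_i$ is the $H^i$ norm of
$\hat g_M$.

\begin{proposition}\label{compact}
There is a compact interval $\mathcal{I}\subset\RR\setminus\{0\}$, containing
$t_0$ in its interior, such that the following holds uniformly for
$t\in\mathcal{I}$. For each smooth invariant variation $\psi=(h,v)$ with
compact support in $M^*$, there are a smooth vector field $\xi$ on $M$ and a
function $c(r)$ with
\begin{gather}
\|\psi-D_M\xi\|_0\leq C\|L_M\psi\|_0,\label{c1}\\
\|D_M\xi\|_0+\|\xi-c\,r\partial_r\|_0+\sup_{r\leq r_0}\frac{|c(r)|}{|\log r|}
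\leq C\|h\|_2.\label{c2}
\end{gather}
Here $c\,r\partial_r$ is extended by zero outside $\{r\leq r_0\}$.
\end{proposition}
\begin{proof}
Identify the variation $(h,v)$ of $(\hat g_M,\hat u_M)$ with the variation
$(w^2h,w^{-1}v)$ of $(g_M,u_M)$. By conformal invariance, this identification
respects $D$ and the Hessian $Q$ of $\cA_t$. Let $\cH$ be the space
$H^2\oplus H^1$ of the closed manifold $(M,g_M)$. Every invariant variation
$\eta$ which is smooth on $M$ satisfies
\begin{align}\label{embed}
\|\eta\|_0\leq C\|\eta\|_{\cH}.
\end{align}
Indeed, the volume form of $\hat g_M$ is comparable to $|x|^{-4}dx$. For the
function component, \eqref{embed} is thus Hardy's inequality. For the tensor
component, viewed as a trace-free endomorphism, it is Lemma~\ref{hardy} with
$c=0$. In the other direction we have $\|w^2h\|_{H^2(M)}\leq C\|h\|_2$, because
each derivative costs a factor $w^{-1}$ and the volume form gains $w^4$.

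On $(M,g_M)$, split $w^2h=\cK\xi+h'$, with $h'$ TT and $\xi$ orthogonal to the
conformal Killing fields. Both are invariant, by uniqueness, and
$\|\xi\|_{H^3(M)}\leq C\|h\|_2$. With \eqref{embed}, this bounds the first term
of \eqref{c2}. Next apply Lemma~\ref{hardy} to $F=(\partial_k\xi^i)$. This
defines $c$ and bounds the third term. The field $\xi-c(r)x$ is odd, so it has
mean zero on each sphere, and its tangential derivatives are bounded by
$|F-cI|$. The Poincar\'e inequality gives
\begin{align*}
\int\frac{|\xi-cx|^2}{|x|^6}\,dx\leq C\int\frac{|F-cI|^2}{|x|^4}\,dx,
\end{align*}
which bounds the second term.

It remains to estimate $\psi'=\psi-D\xi=(h',v')$. At an Einstein metric with
$R=12$, the Hessians of $\int|W|^2dV$ and $\int(R-6)\,dV$ on TT tensors are
$J(J+2)$ and $-\frac12J$ respectively; see \cite{Kob85,GV15} and
\cite[4.60]{Bes87}. Also, a TT variation leaves $R$ and $dV$ unchanged to first
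order. Hence on pairs consisting of a TT tensor and a function, $Q$ is the
bilinear form of
\begin{align*}
J(J+2-12tu_M^2)\ \oplus\ 48t\,(\Box-36u_M^2).
\end{align*}
By (H3), the first operator is invertible on invariant TT tensors for $t$ near
$t_0$. The second is a nonzero multiple of $-\Delta+2$ on $Y$ and of
$-\Delta-4$ on $Z$. The latter is invertible by the Lichnerowicz--Obata
theorem, which gives $\lambda_1(-\Delta)>4$ because $Z$ is not the round
sphere. Expanding in eigenfunctions, we find
\begin{align*}
\|\psi'\|_{\cH}\leq C\sup_\eta Q(\psi',\eta)/\|\eta\|_{\cH},
\end{align*}
where $\eta$ runs over smooth invariant pairs of this type. By \eqref{LD}, $Q$
annihilates $D\xi$. So
$Q(\psi',\eta)=Q(\psi,\eta)\leq\|L_M\psi\|_0\|\eta\|_0$. Applying \eqref{embed}
to $\eta$ and to $\psi'$ proves \eqref{c1}.
\end{proof}

From now on $t\in\mathcal{I}$, and constants are independent of $t$ and $\eps$.

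\section{The approximate solution}

We keep the letter $r$ for the radial coordinate on $Z$ and write $\rho$ for
the one on $Y$. Form $X$ by identifying points with the same $\theta$ and with
$r\rho=\eps$, for $r,\rho\leq r_0$, and discarding the smaller balls. Each of
the $n$ necks is a cylinder $[-T,T]\times S^3$, where
\begin{align*}
r=\eps^{1/2}e^s,\qquad\rho=\eps^{1/2}e^{-s},\qquad T=\log(r_0\eps^{-1/2}).
\end{align*}
We extend $s$ by the constant $T$ on the rest of $Z$, and by $-T$ on the rest
of each copy of $Y$. Every construction below is made on all necks at once.

On a neck, write $\hat u_Z=r(1+p_Z)$ and $\eps wG=r(1+p_Y)$. By
Lemma~\ref{blocks},
\begin{align}\label{pexp}
p_Z=-\frac{r^2}{4}+O(r^4),\qquad p_Y=\frac{m\rho^2}{12}+O(\rho^{4-\sigma}).
\end{align}
Let $\zeta$ be a cutoff function equal to $1$ on $[0,r_0/2]$ and to $0$ near
$r_0$. On the necks define
\begin{align}
\begin{split}
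g_0&=g_c+\zeta(\rho)b_Z+\zeta(r)b_Y,\\
u_0&=r\big(1+\zeta(\rho)p_Z+\zeta(r)p_Y\big).
\end{split}
\end{align}
Extend this pair by $(\hat g_Z,\hat u_Z)$ on $Z$ and by $(\hat g_Y,\eps wG)$ on
each $Y$. This is our background pair. From now on $\cE$, $L$, $D$ and the
$H^i$ norms $\|\cdot\|_i$ refer to it. The manifolds $(X,g_0)$ have uniformly
bounded geometry and volume $O(T)$. Moreover $C^{-1}\eps\leq u_0\leq C$ and
$|\nabla^iu_0|\leq C_iu_0$.

\begin{lemma}\label{error}
We have $\cE_1(0)=O(\eps^2)$ and $\cE_2(0)=O(\eps^2u_0)$, with all derivatives.
\end{lemma}
\begin{proof}
Off the necks, $\cE(0)$ vanishes on $Z$, while on $Y$ we have $B=0$,
$\Box u_0=0$ and $u_0=O(\eps)$. There the claim follows from \eqref{EL}.

On a neck, consider a general pair $(g_c+b,r(1+p))$ and put $\alpha=(b,p)$.
Divide the second component of \eqref{EL} by $r$. Since $\Theta$ is quadratic
in $u$, the result has the form $\cF(\alpha,r^2)$, where
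$\cF(\alpha,\mu)=\cF_0(\alpha)+\mu\cF_1(\alpha)$ and the $\cF_i$ are smooth
nonlinear differential operators independent of $s$. The term $\cF_0$ consists
of $B$ and $48t\,r^{-1}\Box u$. Hence, with $\alpha_M=(b_M,p_M)$,
\begin{align*}
\cF(0,0)=\cF(\alpha_Z,r^2)=\cF(\alpha_Y,0)=0.
\end{align*}
Put $q_Z=(\zeta(\rho)\alpha_Z,r^2)=O(r^2)$ and
$q_Y=(\zeta(r)\alpha_Y,0)=O(\rho^2)$. Where $\zeta(\rho)\neq1$ we have
$r^2=O(\eps^2)$, so $\cF(q_Z)=O(\eps^2)$ on the whole neck. Likewise
$\cF(q_Y)=O(\eps^2)$. By Taylor's theorem,
\begin{align*}
\cF(q_Z+q_Y)=\cF(q_Z)+\cF(q_Y)+O(r^2\rho^2)=O(\eps^2),
\end{align*}
as required.
\end{proof}

\subsection{The approximate kernel}
Fix a smooth function $\chi(s)$ equal to $1$ for $s\leq-1$ and to $0$ for
$s\geq1$. Let $\beta=-\chi'$, so that $\int\beta\,ds=1$. The variation
\begin{align}\label{kappa}
\kappa=\Big(k,\ \big(\tfrac14\beta-\chi\big)u_0\Big),\qquad
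k=2\beta\big(ds^2-\tfrac14g_0\big),
\end{align}
lengthens the necks.

\begin{lemma}\label{Lkappa}
We have $\|\kappa\|_0\leq C$ and $\|L\kappa\|_0\leq C\eps$.
\end{lemma}
\begin{proof}
The variation $\kappa$ vanishes for $s\geq1$, and $u_0\leq C\eps^{1/2}e^s$.
This gives the first bound. On $\{|s|\leq2\}$ we have $g_0=g_c+O(\eps)$ and
$\partial_su_0=u_0+O(\eps)$, so $\kappa=D(-\chi\partial_s)+O(\eps)$. There
$L\kappa=O(\eps)$, by \eqref{LD} and Lemma~\ref{error}. On $\{s<-1\}$ we have
$\kappa=(0,-u_0)$, and \eqref{EL} gives
\begin{align*}
-L\kappa=\big(48t\,\Theta(g_0,u_0),\ \cE_2(0)-48t\cdot24u_0^3\big)
=O(u_0^2)=O(\eps e^{2s}).
\end{align*}
This has $L^2$ norm $O(\eps)$.
\end{proof}

\section{Lyapunov--Schmidt reduction}

Let $\cU=H^{j+4}\oplus H^{j+3}$ and $\cV=H^j\oplus H^{j+1}$ denote the
unweighted Sobolev spaces of invariant variations on $(X,g_0)$. For
$\psi=(h,v)$ put
\begin{align*}
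\xi_h=(1+\nabla^*\nabla)\cK^*h,\qquad\lambda_h=\langle h,k\rangle_{L^2}.
\end{align*}
On a small ball in $\cU$ define the map
\begin{align}
P(\psi)=\cE(\psi)+\big(\cK_\psi\xi_h+\lambda_hk,\ 0\big)\in\cV.
\end{align}
Its linearization at $0$ is $S\psi=L\psi+(\cK\xi_h+\lambda_hk,0)$.

\begin{lemma}\label{ungauge}
If $P(\psi)=0$ and $\langle\cE(\psi),\kappa\rangle=0$, then $\cE(\psi)=0$.
\end{lemma}
\begin{proof}
We have $\cE_2(\psi)=0$ and $\cE_1(\psi)=-\cK_\psi\xi_h-\lambda_hk$. Therefore
$\|\cE(\psi)\|_0^2=-\langle\cE(\psi),D_\psi\xi_h+\lambda_h\kappa\rangle$, which
vanishes by \eqref{noether}.
\end{proof}

The two diagonal blocks of $S$ are formally self-adjoint and elliptic, up to a
bounded term of rank one. For $v$ this holds because $t\neq0$. For $h$,
consider the quadratic form of the symbol at a unit covector $e$. The gauge
term contributes $4|h(e,\cdot)|^2$. The Hessian of $\int|W|^2$ contributes a
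nonnegative form, which equals $|h|^2$ when $h(e,\cdot)=0$. So the sum is
positive definite. The off-diagonal blocks have order two, and are of lower
order as maps $\cU\to\cV$. Thus $S:\cU\to\cV$ is Fredholm of index zero. By
bounded geometry, the local elliptic estimates add up to
\begin{align}\label{elliptic}
\|\psi\|_{\cU}\leq C\big(\|S\psi\|_{\cV}+\|\psi\|_0\big).
\end{align}

\begin{proposition}\label{inverse}
For small $\eps$, the operator $S:\cU\to\cV$ is invertible and
$\|S^{-1}\|\leq\eps^{-\sigma/2}$.
\end{proposition}
\begin{proof}
If not, then along a sequence $\eps\to0$ there are $t\in\mathcal{I}$ and smooth
$\psi=(h,v)$ with $\|\psi\|_{\cU}=1$ and $\|S\psi\|_{\cV}\leq\eps^{\sigma/2}$.
We show that $\|\psi\|_0\to0$, which contradicts \eqref{elliptic}. Call a
quantity {\em negligible} if it is $O(\eps^\delta)$ for some $\delta>0$. This
property survives square roots and multiplication by powers of $T$.

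\smallskip
{\em Step 1: $\|L\psi\|_0$, $\|\dv h\|_0$ and $\lambda_h$ are negligible.}
The variation $\eta=D\xi_h+\lambda_h\kappa$ is bounded in $L^2$. By \eqref{LD}
and Lemmas~\ref{error} and~\ref{Lkappa}, $\|L\eta\|_0\leq C\eps$. Hence
\begin{align*}
\|\cK\xi_h+\lambda_hk\|_0^2=\langle S\psi,\eta\rangle-\langle\psi,L\eta\rangle
\end{align*}
is negligible. So are $\|L\psi\|_0$ and
$\langle\cK\xi_h+\lambda_hk,h\rangle=\|\cK^*h\|_1^2+\lambda_h^2$.

\smallskip
{\em Step 2: the flux $\Pi(s)=\int_{\{s\}\times S^3}h(\partial_s,\partial_s)\,dA$
is uniformly negligible for $|s|\leq T/2$.}
In this region $r,\rho\leq\eps^{1/4}$, so $\cL_{\partial_s}g_0$ is negligible.
The field $\partial_s$ is the unit normal of the slices, and
\begin{align*}
\dv\big(h(\partial_s,\cdot)\big)=(\dv h)(\partial_s)
+\tfrac12\langle h,\cL_{\partial_s}g_0\rangle.
\end{align*}
By Step 1 and the divergence theorem, the oscillation of $\Pi$ is negligible.
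Its weighted mean $\int\beta\,\Pi\,ds=\lambda_h/(2n)$ is negligible too.

\smallskip
{\em Step 3: localization.}
Put $\chi_Y=\chi(2s/T)$ and $\chi_Z=1-\chi_Y$. On the support of $\chi_M$, the
pair $(g_0,u_0)$ differs from $(\hat g_M,\hat u_M)$ by $O(\eps^{1/4})$. Regard
$\chi_M\psi$ as living on $M^*$, using one copy of $Y$ if $M=Y$. Let
$\psi_M=(h_M,v_M)$ be obtained from it by removing the $\hat g_M$-trace, which
is a negligible change. All derivatives of $\chi_M$ are $O(1/T)$, so Step 1
gives $\|L_M\psi_M\|_0=O(1/T)$.

Let $\xi$ and $c$ be given by Proposition~\ref{compact} for $\psi_M$. By
\eqref{c1} and an integration by parts on $(M^*,\hat g_M)$,
\begin{align*}
\|h_M\|_0^2=\langle h_M,\cK\xi\rangle+o(1)=-2\int(\dv h_M)(\xi)\,dV+o(1).
\end{align*}
By Step 1, $\dv h_M-\chi_M'h(\partial_s,\cdot)$ is negligible in $L^2$. By
\eqref{c2}, on the support of $\chi_M$ we have $|c|\leq CT$ and
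$\|\xi\|_{L^2}\leq CT^2$. Since $r\partial_r$ on $M$ is $\pm\partial_s$, it
follows that
\begin{align*}
\|h_M\|_0^2=-2\int\chi_M'\,h(\partial_s,\xi\mp c\,\partial_s)\,dV
\mp2\int\chi_M'\,c\,\Pi\,ds+o(1).
\end{align*}
The first integral is $O(1/T)$ by \eqref{c2}, and the second is negligible by
Step 2. Thus $\|h_M\|_0\to0$. As $\|h_M\|_4$ is bounded, interpolation gives
$\|h_M\|_2\to0$. Now \eqref{c1} and \eqref{c2} show that $\|\psi_M\|_0\to0$ for
both summands, and so $\|\psi\|_0\to0$.
\end{proof}

\begin{proposition}\label{solve}
For small $\eps$ and all $t\in\mathcal{I}$, there is a smooth solution $\psi_t$
of $P(\psi_t)=0$ with $\|\psi_t\|_{\cU}\leq\eps^{2-\sigma}$. It depends
continuously on $t$ in $\cU$.
\end{proposition}
\begin{proof}
The first component of $P$ involves four derivatives of $h$ and two of $v$. The
second involves two derivatives of each. Both are smooth functions of these
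derivatives, with uniformly bounded coefficients. Since $j\geq3$, the spaces
$H^j$ and $H^{j+1}$ are algebras embedded in $C^0$, with uniform constants.
Hence $P$ and $\cE$ have uniformly bounded second derivatives on a fixed ball
in $\cU$. By Lemma~\ref{error}, $\|P(0)\|_{\cV}\leq C\eps^2T^{1/2}$.

The map $\psi\mapsto\psi-S^{-1}P(\psi)$ therefore moves $0$ by at most
$C\eps^{2-\sigma/2}T^{1/2}$, and its Lipschitz constant on the ball of radius
$\eps^{2-\sigma}$ is at most $C\eps^{2-3\sigma/2}$. It is a contraction of this
ball, uniformly in $t$, so it has a fixed point which is continuous in $t$.

The solution is small in $C^{4,\alpha}\oplus C^{3,\alpha}$. The second equation
is then elliptic for $v$, and the first is a quasilinear elliptic system for
$h$. By Schauder theory, $h\in C^{l,\alpha}$ with $l\geq4$ implies first
$v\in C^{l,\alpha}$ and then $h\in C^{l+1,\alpha}$. So $\psi_t$ is smooth.
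\end{proof}

\section{Computation of the leading term}

By Lemma~\ref{ungauge}, it remains to find a zero of the continuous function
$\Phi(t)=\langle\cE(\psi_t),\kappa\rangle$.

\begin{proposition}\label{leading}
Uniformly for $t\in\mathcal{I}$,
\begin{align}
\Phi(t)=n\omega_3\Big(\frac23\langle W_Z,W_Y\rangle+4tR(z_0)\,m\Big)\eps^2
+O(\eps^{3-\sigma}).
\end{align}
\end{proposition}

We first compute the linearized Weyl tensor of the cylinder. For
$\theta\in S^3$, let $W_M^{ev}$ and $W_M^{odd}$ be the parts of $W_M$ which are
even and odd under the reflection in $\theta^\perp$. We regard them as tensors
on $\RR\times S^3$ by identifying $\partial_s$ with $\theta$.

\begin{lemma}\label{weyl}
For any function $\varphi(s)$, the linearization of $W$ at $ds^2+\gamma$ in the
direction $\varphi a_M$ is
\begin{align}\label{Wlin}
\frac{\varphi''+8\varphi}{12}\,W_M^{ev}+\frac{\varphi'}{2}\,W_M^{odd}.
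\end{align}
For $M,M'\in\{Z,Y\}$, both $\langle W_M^{ev},W_{M'}^{ev}\rangle$ and
$\langle W_M^{odd},W_{M'}^{odd}\rangle$ have mean
$\frac12\langle W_M,W_{M'}\rangle$ over $S^3$.
\end{lemma}
\begin{proof}
Consider $ds^2+\gamma+b(s)$ with $b$ tangential and trace-free, and let the
index $0$ denote $\partial_s$. The even part of $W$ is determined by
$W_{0i0j}$, which is the trace-free part of
$\frac12(R_{0i0j}-\sum_{l=1}^3R_{lilj})$. To first order we have
$R_{0i0j}=-\frac12b''_{ij}$, and by the Gauss equation $R_{lilj}$ contains no
$s$-derivatives of $b$. By the Codazzi equation, the odd part of $W$ is to
first order a tangential operator applied to $b'$. So the linearization in the
direction $\varphi a_M$ has the form
\begin{align*}
\tfrac1{12}\varphi''\,W_M^{ev}+\varphi\,V^{ev}+\varphi'\,V^{odd},
\end{align*}
where $V^{ev}$ is even, $V^{odd}$ is odd, and neither depends on $\varphi$
or $s$.

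To identify them, take $s=\log r$ on the end of $M^*$. By conformal covariance,
the Weyl tensor of $\hat g_M$ is $r^2W_M+o(r^2)$. By \eqref{bexp}, the choice
$\varphi=e^{2s}$ must therefore give $e^{2s}W_M$. Hence
$V^{ev}=\frac23W_M^{ev}$ and $V^{odd}=\frac12W_M^{odd}$, which is \eqref{Wlin}.

For the last statement, average the reflections in $\theta^\perp$, acting on
algebraic Weyl tensors, over $\theta\in S^3$. The average commutes with $SO(4)$
and exchanges the self-dual and anti-self-dual summands. These are inequivalent
irreducible representations, so the average is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{leading}]
By Lemma~\ref{Lkappa} and Proposition~\ref{solve},
\begin{align*}
\Phi(t)=\langle\cE(0),\kappa\rangle+\langle\psi_t,L\kappa\rangle
+O(\|\psi_t\|_{\cU}^2)=\langle\cE(0),\kappa\rangle+O(\eps^{3-\sigma}).
\end{align*}
Up to an infinitesimal conformal change, $\kappa$ equals
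$(2\beta\,ds^2,-\chi u_0)$. The second entry contributes
$O(\eps^2\int\chi u_0^2)=O(\eps^3)$, by Lemma~\ref{error}. We must therefore
replace $ds^2$ by $\nu^2ds^2$ in $g_0$, where $\nu=1+\tau\beta$, and
differentiate $\cA_t$ at $\tau=0$.

It suffices to work on the part $\{|s|\leq1\}$ of one neck. By \eqref{bexp} and
\eqref{pexp}, the pair there is
\begin{align*}
\big(\nu^2ds^2+\gamma+b+O(\eps^2),\ u_1+O(\eps^{5/2-\sigma})\big),
\end{align*}
where
\begin{align*}
b=r^2a_Z+\rho^2a_Y=O(\eps),\qquad
u_1=r-\frac{r^3}{4}+\frac{m\eps\rho}{12}=O(\eps^{1/2}).
\end{align*}
The error bounds below also hold for the $\tau$-derivatives.

\smallskip
{\em The scalar term.} Since $b$ is trace-free, we have
$dV=(1+O(\eps^2))\nu\,ds\,dV_\gamma$ and
$R=6+\dv_\gamma\dv_\gamma b+O(\eps^2)$. The divergence integrates to zero on
$S^3$. Up to $O(\eps^{3-\sigma})$, the second term of $\cA_t$ is thus
\begin{align*}
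144t\,\omega_3\int\big(\nu^{-1}(u_1')^2+\nu u_1^2-\nu u_1^4\big)\,ds.
\end{align*}
Its derivative is $144t\,\omega_3\int\beta\,(u_1^2-(u_1')^2-u_1^4)\,ds$, and
\begin{align*}
u_1^2-(u_1')^2-u_1^4
=\Big(\frac{r^3}{2}+\frac{m\eps\rho}{6}\Big)(2r-r^3)-u_1^4
=\frac{m\eps^2}{3}+O(\eps^3).
\end{align*}
So this term contributes $48t\,\omega_3m\eps^2=4tR(z_0)\,m\,\omega_3\eps^2$.

\smallskip
{\em The Weyl term.} Apply Lemma~\ref{weyl} in the arclength coordinate, and
let a dot denote $\nu^{-1}\partial_s$. Put $\varphi_Z=r^2$ and
$\varphi_Y=\rho^2$. Up to $O(\eps^3)$, the Weyl energy is
\begin{align*}
\omega_3\sum_{M,M'}\langle W_M,W_{M'}\rangle
\int q(\varphi_M,\varphi_{M'})\,\nu\,ds,
\end{align*}
where
\begin{align*}
q(\varphi_1,\varphi_2)=
\frac{(\ddot\varphi_1+8\varphi_1)(\ddot\varphi_2+8\varphi_2)}{288}
+\frac{\dot\varphi_1\dot\varphi_2}{8}.
\end{align*}
Suppose $\varphi_i'=\mu_i\varphi_i$ with $\mu_i=\pm2$. At $\tau=0$ we have
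$\partial_\tau\dot\varphi_i=-\mu_i\beta\varphi_i$ and
$\partial_\tau\ddot\varphi_i=-(8\beta+\mu_i\beta')\varphi_i$. Hence
\begin{align*}
\frac{d}{d\tau}\Big|_{\tau=0}\int q\,\nu\,ds
&=-\int\Big[\Big(\frac16+\frac{\mu_1\mu_2}{8}\Big)\beta
+\frac{\mu_1+\mu_2}{24}\beta'\Big]\varphi_1\varphi_2\,ds\\
&=\Big(\frac{(\mu_1+\mu_2)^2}{24}-\frac16-\frac{\mu_1\mu_2}{8}\Big)
\int\beta\varphi_1\varphi_2\,ds.
\end{align*}
The coefficient is $0$ if $\mu_1=\mu_2$ and $\frac13$ if $\mu_1=-\mu_2$. Since
$\varphi_Z\varphi_Y=\eps^2$, the two cross terms contribute
$\frac23\omega_3\langle W_Z,W_Y\rangle\eps^2$. Summing over the $n$ necks
finishes the proof.
\end{proof}

\section{Completion of proofs}\label{completion}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{leading} says that
\begin{align*}
\Phi(t)=48n\omega_3m\,\eps^2\big(t-t_0+O(\eps^{1-\sigma})\big).
\end{align*}
By the intermediate value theorem, $\Phi$ vanishes at some
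$t(\eps)=t_0+O(\eps^{1-\sigma})$. Write $\psi_{t(\eps)}=(h,v)$. By
Lemma~\ref{ungauge}, $(g_0+h,u_0+v)$ is a critical point of $\cA_{t(\eps)}$.
Since $u_0\geq C^{-1}\eps$ and $|v|\leq C\eps^{2-\sigma}$, the function $u_0+v$
is positive. Lemma~\ref{equiv} shows that $g_\eps=(u_0+v)^2(g_0+h)$ is
$B^{t(\eps)}$-flat, with scalar curvature $12$. It is smooth and invariant, and
\begin{align}
\|u_0^{-2}g_\eps-g_0\|_{C^j(X,g_0)}\leq C\eps^{1-\sigma}.
\end{align}
By construction, $u_0^2g_0\to g_Z$ locally on $Z^*$ and
$\eps^{-2}u_0^2g_0\to g_N$ locally on $N$. The same limits therefore hold for
$g_\eps$.

If $g_\eps$ were Einstein for a sequence $\eps\to0$, then $g_N$ would be
Ricci-flat. Being asymptotically flat, it would be flat by the Bishop--Gromov
theorem. This is impossible, since $W_Y\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
We check the three hypotheses.

\smallskip
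{\em The groups.} Regard $\CP^2$ and $Y_1=\CP^1\times\CP^1$ as
compactifications of $\CC^2$, with the origin as base point. Let $\Gamma_0$ be
generated by the standard torus, the diagonal symmetry
$(z_1,z_2)\mapsto(z_2,z_1)$, and complex conjugation. This group contains $-I$,
acts isometrically on both manifolds, and descends to $Y_2$ and $Y_3$. A real
matrix commuting with the torus is complex diagonal, and the other two
generators force it to be a real scalar. For $n=1$ take $\Gamma=\Gamma_0$. If
also $Z=Y=\CP^2$, we may enlarge this group by $U(2)$.

For $Z=\CP^2$ and $n=3$, adjoin to $\Gamma_0$ the permutations of the
homogeneous coordinates. For the remaining cases let $\iota_l$ be the map
$z_l\mapsto1/z_l$ on the $l$-th factor of $Y_1$. Adjoin $\iota_1\iota_2$ for
$(Z,n)=(Y_1,2)$, and adjoin both $\iota_1$ and $\iota_2$ for $(Y_1,4)$ and
$(Y_2,2)$. On $Y_2$, the map $\iota_1\iota_2$ coincides with
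$z\mapsto-\bar z$, which lies in $\Gamma_0$. So in each case the origin has an
orbit of $n$ points and stabilizer $\Gamma_0$, and (H1) holds. These groups
preserve orientation, so $X=Z\#n\overline{Y}$.

One may also take for $\iota_l$ the antipodal map $z_l\mapsto-1/\bar z_l$, as
in \cite{GV16}. It induces the same reflection of the orbit space of the torus,
and (H1) again holds. The manifold $X$ is the same unless $Y=\CP^2$ and
$\iota_1\in\Gamma$. In that case $\iota_1$ reverses orientation, and half of
the bubbles are attached with the opposite orientation.

\smallskip
{\em The values of $t_0$.} On a K\"ahler surface with $R=12$, the operator
$W^+$ has eigenvalues $(2,-1,-1)$, the first belonging to the K\"ahler form. On
$\CP^2$ we have $W^-=0$. The $Y_i$ are locally K\"ahler for both orientations.
The tensor inner product is four times the trace of the product of the
operators. Hence $\langle W_Z,W_Y\rangle$ is $24$ if one of $Z,Y$ is $\CP^2$,
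and $48$ otherwise. This proves (H2).

On $\CP^2$ with $R=12$, the Green's function is
$G=(2\sin^2(\ell/\sqrt2))^{-1}=G_0+\frac1{12}+O(\ell^2)$, so $m=1$. Rescaling
$Y_i$ from $R=4$ to $R=12$ multiplies $g_N$ by $3$, so $m=3m_i$. The formula
$t_0=-\langle W_Z,W_Y\rangle/(72m)$ now gives Table~\ref{tab}.

\smallskip
{\em Nondegeneracy.} Since $t_0<0$, (H3) follows once $J$ is positive on
invariant TT tensors. This is known (see \cite[Chapter~12]{Bes87} and
\cite[Section~7]{GV15}), and we include the short argument.

On $\CP^2$ we use Koiso's Bochner formula. For a TT tensor $h$ and $Ric=3g$,
integration by parts gives
\begin{align*}
0\leq\frac13\int|\nabla_ih_{kl}+\nabla_kh_{li}+\nabla_lh_{ik}|^2
=\int\big(|\nabla h|^2+2\langle\mathring Rh,h\rangle-6|h|^2\big).
\end{align*}
On trace-free tensors, $\mathring R$ has eigenvalues $1$ (Hermitian tensors)
and $-2$ (anti-Hermitian tensors). Therefore
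\begin{align*}
\langle Jh,h\rangle\geq\int\big(6|h|^2-4\langle\mathring Rh,h\rangle\big)
\geq2\int|h|^2.
\end{align*}

For $Y_i$, lift $h$ to $(S^2\times S^2,g_1+g_2)$, whose factors have curvature
$3$. Write $h=f(g_1-g_2)+h^\perp$, orthogonally. The operator $\mathring R$ has
eigenvalue $3$ on $g_1-g_2$, and eigenvalues $0$ and $-3$ on its complement in
the trace-free tensors. So
\begin{align*}
\langle Jh,h\rangle\geq4\int\big(|df|^2-6f^2\big)+\int|\nabla h^\perp|^2.
\end{align*}
The function $f$ is odd under the diagonal symmetry, so it has mean zero. Since
$\lambda_1(-\Delta)=6$, both terms are nonnegative. If both vanish, then
$h^\perp$ is parallel. The only parallel trace-free symmetric tensors are the
multiples of $g_1-g_2$, so $h^\perp=0$. Then $\dv h=0$ gives $df=0$, and $h=0$.
\end{proof}

\begin{thebibliography}{MM25}

\bibitem[Bes87]{Bes87} A. L. Besse, \emph{Einstein manifolds}, Springer,
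Berlin, 1987.

\bibitem[Biq13]{Biq13} O. Biquard, \emph{D\'esingularisation de m\'etriques
d'Einstein. I}, Invent. Math. \textbf{192} (2013), 197--252.

\bibitem[CS26]{CS26} A. C.-P. Chu and D. Stern, \emph{A variational
construction for Einstein metrics on connected sums of $S^2\times S^2$},
arXiv:2610.29882.

\bibitem[Des70]{Des70} S. Deser, \emph{Scale invariance and gravitational
coupling}, Ann. Physics \textbf{59} (1970), 248--253.

\bibitem[DK90]{DK90} S. K. Donaldson and P. B. Kronheimer, \emph{The geometry
of four-manifolds}, Oxford University Press, 1990.

\bibitem[Flo91]{Flo91} A. Floer, \emph{Self-dual conformal structures on
$l\CP^2$}, J. Differential Geom. \textbf{33} (1991), 551--573.

\bibitem[GV15]{GV15} M. J. Gursky and J. A. Viaclovsky, \emph{Rigidity and
stability of Einstein metrics for quadratic curvature functionals}, J. Reine
Angew. Math. \textbf{700} (2015), 37--91; arXiv:1105.4648.

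\bibitem[GV16]{GV16} M. J. Gursky and J. A. Viaclovsky, \emph{Critical metrics
on connected sums of Einstein four-manifolds}, Adv. Math. \textbf{292} (2016),
210--315. Numbering refers to arXiv:1303.0827, March 2013.

\bibitem[Joy03]{Joy03} D. Joyce, \emph{Constant scalar curvature metrics on
connected sums}, Int. J. Math. Math. Sci. (2003), 405--450.

\bibitem[Kob85]{Kob85} O. Kobayashi, \emph{On a conformally invariant
functional of the space of Riemannian metrics}, J. Math. Soc. Japan
\textbf{37} (1985), 373--389.

\bibitem[KS01]{KS01} A. Kovalev and M. Singer, \emph{Gluing theorems for
complete anti-self-dual spaces}, Geom. Funct. Anal. \textbf{11} (2001),
1229--1281.

\bibitem[LP87]{LP87} J. M. Lee and T. H. Parker, \emph{The Yamabe problem},
Bull. Amer. Math. Soc. \textbf{17} (1987), 37--91.

\bibitem[LP11]{LP11} H. L\"u and C. N. Pope, \emph{Critical gravity in four
dimensions}, Phys. Rev. Lett. \textbf{106} (2011), 181302.

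\bibitem[MM25]{MM25} A. Malchiodi and F. Malizia, \emph{Weyl energy and
connected sums of four-manifolds}, arXiv:2505.17752.

\bibitem[Ozu24]{Ozu24} T. Ozuch, \emph{Integrability of Einstein deformations
and desingularizations}, Comm. Pure Appl. Math. \textbf{77} (2024);
arXiv:2105.13193.

\bibitem[Sch88]{Sch88} R. Schoen, \emph{The existence of weak solutions with
prescribed singular behavior for a conformally invariant scalar equation},
Comm. Pure Appl. Math. \textbf{41} (1988), 317--392.

\bibitem[SY79]{SY79} R. Schoen and S.-T. Yau, \emph{Proof of the
positive-action conjecture in quantum relativity}, Phys. Rev. Lett.
\textbf{42} (1979), 547--548.

\bibitem[Via13]{Via13} J. A. Viaclovsky, \emph{The mass of the product of
spheres}, arXiv:1312.5287.

\bibitem[Whi84]{Whi84} B. Whitt, \emph{Fourth-order gravity as general
relativity plus matter}, Phys. Lett. B \textbf{145} (1984), 176--178.

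\end{thebibliography}
\end{document}
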